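\documentclass[12pt, a4paper]{amsproc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\AS}{\mathsf{AS}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}

\title[4-gonal partitions]{4-gonal partitions and\\ Ahrens-Szekeres generalised quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A 4-gonal partition of a group of order $q^3$ is a family of $q+2$ subgroups
whose cosets form a generalised quadrangle of order $(q-1,q+1)$. The existing
classification theorems assume that one of these subgroups is normal. We drop
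this assumption and obtain (i) a classification of all 4-gonal partitions of
groups of odd order, (ii) a 4-gonal partition of a group of order $64$ with no
normal member, and (iii) strong restrictions on the soluble groups of even order
that can occur. In the odd case $q$ must be a prime power, the group is a
Heisenberg group, and the quadrangle is that of Ahrens and Szekeres.
\end{abstract}

\maketitle

\section{Introduction}

Generalised quadrangles are among the rank two geometries introduced by
Tits~\cite{Tits}. A finite \emph{generalised quadrangle of order $(s,t)$} has
$s+1$ points on each line and $t+1$ lines on each point. Two points share at most
one line, and a point outside a line is collinear with exactly one point of that
line. The quadrangle is \emph{thick} if $s,t>1$. Most of the known examples can
be built from the cosets of a suitable family of subgroups of a finite group. We
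study the construction of this kind that gives quadrangles of order $(q-1,q+1)$.

Let $q\ge2$ be an integer and let $G$ be a group of order $q^3$. As
in~\cite[\S10.2]{PT}, a \emph{4-gonal partition} of $G$ is a family of subgroups
$A_0,A_1,\dots,A_{q+1}$, called its \emph{members}, such that
\begin{enumerate}
\item[(P1)] $|A_i|=q$ for every $i$, and
\item[(P2)] $A_iA_j\cap A_k=\{1\}$ whenever $i,j,k$ are distinct.
\end{enumerate}
There are two standard sources of examples:
\begin{enumerate}[(i)]
\item the pseudo-hyperovals, for which $G$ is an elementary abelian $2$-group;
\item for an odd prime power $q$, the \emph{Heisenberg group}
  $\F_q^2\times\F_q$ with product $(v,a)(w,b)=(v+w,\,a+b+\det(v,w))$. The
  members are the centre and the subgroups $L\times\{0\}$, where $L$ is a
  $1$-dimensional subspace of $\F_q^2$.
\end{enumerate}
We call (ii) the \emph{symplectic partition}. It yields the Ahrens-Szekeres
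quadrangle $\AS(q)$, which is Payne derived from $\mathsf W(3,q)$.

In each of these examples some member is normal. A 4-gonal partition with a
normal member is called an \emph{AS-configuration}, and it is equivalent to a
skew-translation generalised quadrangle of order $(q,q)$. The groups admitting
one are now known. Bamberg, Glasby and Swartz~\cite{BGS}, using work of
Ghinelli~\cite{Ghinelli} and Yoshiara~\cite{Yoshiara}, showed that for odd $q$
there is only the symplectic partition, and K.~Thas~\cite{Thas} obtained this
independently. For even $q$, Payne's conjecture that $G$ is elementary abelian
was proved for $q=8$ in~\cite{BGS}, for nonsquare $q$ by Ott~\cite{Ott}, and in
general by Feng~\cite{Feng}.

All of this work starts from the normal member $A_0$. The other members form a
spread of $G/A_0$, so they are elementary abelian and $G$ is a $p$-group. This
leaves the question of whether a 4-gonal partition must have a normal member,
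and of what can happen if it does not. As far as we know, it was not even
established for odd $q$ that $q$ must be a prime power. Frohardt~\cite{Frohardt}
proved such a statement for Kantor families with $s\le t$, but there the
conjugates of distinct members meet trivially, and this does not follow from (P1)
and (P2). Our main result solves the problem completely for groups of odd order.

\begin{theorem}\label{thm:odd}
Let $G$ be a group of odd order $q^3$ with a 4-gonal partition. Then $q$ is a
prime power, $G$ is the Heisenberg group over $\F_q$, and up to isomorphism the
partition is the symplectic partition.
\end{theorem}

For groups of even order the answer to the question is different. When $q=2$ the
four reflections of a square generate the members of a 4-gonal partition of
$D_8$, although the resulting quadrangle is not thick. There is also a thick
example.

\begin{theorem}\label{thm:64}
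There is a nonabelian group of order $64$ with a 4-gonal partition in which no
member is normal and two members are conjugate.
\end{theorem}

We do not have a classification for even $q$. The following is as much as we can
prove.

\begin{theorem}\label{thm:even}
Let $G$ be a group of even order $q^3$ with a 4-gonal partition.
\begin{enumerate}[{\rm (i)}]
\item If $G$ is soluble and $q\ge2^{16}$, then $G$ is a $2$-group.
\item If $q=2^n\ge64$, then either $G$ is elementary abelian or it has the
  extraspecial group $2_+^{1+2n}$ as a quotient.
\end{enumerate}
\end{theorem}

The idea behind our treatment of $p$-groups comes
from~\cite[Lemma 4.15 and \S5]{BGS}. The Frattini quotient carries a form for
which the elementary abelian members are totally isotropic, and a small
extraspecial quotient has no room for so many isotropic subspaces. Without a
normal member we do not know that any member is elementary abelian. We therefore
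combine this idea with an inequality that limits how the members can meet a
normal subgroup.

Section~\ref{S:background} collects the results that we quote, and
Section~\ref{S:chars} proves the inequality just mentioned. In
Section~\ref{S:soluble} we apply it to the chief factors of a soluble group and
reduce to $p$-groups. Section~\ref{S:odd} contains the proof of
Theorem~\ref{thm:odd} and two geometric consequences. Finally,
Section~\ref{S:even} deals with $2$-groups.

\section{Background theory}\label{S:background}

All groups are finite. For a prime $p$ we write $n=n_p\,n_{p'}$, where $n_p$ is
the largest power of $p$ dividing $n$. We use $\Phi(G)$ for the Frattini subgroup
of $G$, and $O_p(G)$ and $O_{p'}(G)$ for its largest normal $p$-subgroup and
$p'$-subgroup.

Given a 4-gonal partition of $G$, take the elements of $G$ as points and the
right cosets of the members as lines. This is a generalised quadrangle of order
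$(q-1,q+1)$; see~\cite[\S10.2]{PT}. The group $G$ acts regularly on its points,
and the stabiliser of each line is transitive on that line. Conversely, suppose
that a group $G$ acts in this way on a quadrangle of order $(s,t)$. The
stabilisers of the $t+1$ lines through a fixed point have order $s+1$. They
satisfy (P2) because there are no triangles, and they generate $G$ because the
quadrangle is connected. As $|G|=(s+1)(st+1)$, they form a 4-gonal partition when
$t=s+2$.

The known results on partitions with a normal member are as follows.

\begin{theorem}\label{thm:known}
Suppose that a group $G$ of order $q^3$ has a 4-gonal partition with a normal
member.
\begin{enumerate}[{\rm (i)}]
\item \cite[Corollary 3.4]{BGS}. If $q$ is odd, then $G$ is the Heisenberg group
  over $\F_q$ and the partition is the symplectic partition.
\item \cite[Theorem 1.1]{Feng}, \cite{Ott}. If $q$ is even, then $G$ is
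  elementary abelian.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:groups}\
\begin{enumerate}[{\rm (i)}]
\item \cite{FT}. A group of odd order is soluble.
\item \cite[Lemma 1.2.5]{HH}. Let $Y$ be a soluble group with $O_{\ell'}(Y)=1$,
  and let $F=O_\ell(Y)$. Then $Y/F$ acts faithfully on $F/\Phi(F)$.
\item If $p$ and $\ell$ are distinct odd primes, then $|\GL(a,\ell)|_p\le\ell^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (iii) needs a proof. Let $e$ be the order of $\ell$ modulo $p$ and let
$k=\lfloor a/e\rfloor$. Then $|\GL(a,\ell)|_p=((\ell^e-1)_p)^k\,(k!)_p$. Now
$(\ell^e-1)_p<\ell^e/2$ since $\ell^e-1$ is even, and
$(k!)_p\le p^{k/(p-1)}\le2^k$.
\end{proof}

\section{Characters and 4-gonal partitions}\label{S:chars}

From now on $A_0,\dots,A_{q+1}$ is a 4-gonal partition of a group $G$ of order
$q^3$. By (P2), distinct members meet trivially.

\begin{lemma}\label{lem:cosets}
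For each $i$, the set $\bigcup_{j\ne i}A_j$ is a right transversal for $A_i$ in
$G$. Hence every subgroup $C$ satisfies
\begin{equation}\label{E:pack}
  |A_i\cap C|\Bigl(1+\sum_{j\ne i}\bigl(|A_j\cap C|-1\bigr)\Bigr)\le|C|.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $A_ia=A_ib$ with $a\in A_j$, $b\in A_k$ and $j,k\ne i$. If $j=k$,
then $ab^{-1}\in A_i\cap A_j=\{1\}$. If $j\ne k$, then $b\in A_iA_j\cap A_k$, so
$b=1$ and then $a=1$. The set has $1+(q+1)(q-1)=q^2$ elements, so it is a
transversal. Those of its elements that belong to $C$ lie in distinct cosets of
$A_i\cap C$, which gives~\eqref{E:pack}.
\end{proof}

For a complex irreducible character $\chi$ of $G$, let $m_i(\chi)$ be the
dimension of the space fixed by $A_i$ in a module affording $\chi$. The next
lemma restates the eigenvalues of the collinearity graph. Arguments of this kind
appear in~\cite{Ghinelli} and~\cite[\S2.1]{Feng}.

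\begin{lemma}\label{lem:chars}
If $\chi$ is irreducible and nontrivial, then $\sum_im_i(\chi)$ is even and at
most $2\chi(1)$. In particular, the kernel of a nontrivial linear character
contains either no member or exactly two.
\end{lemma}

\begin{proof}
Identify a subset of $G$ with its sum in $\mathbb CG$, and put $S=\sum_jA_j$.
Lemma~\ref{lem:cosets} says that $A_i(S-A_i-q)=G$, that is, $A_iS=2qA_i+G$.
Summing over $i$ gives $S^2=2qS+(q+2)G$. The element $G$ annihilates a module
affording $\chi$, so $S/q$ has eigenvalues in $\{0,2\}$ on this module. Its trace
is $\sum_im_i(\chi)$, because $A_i/q$ is the projection onto the space fixed by
$A_i$.
\end{proof}

\begin{lemma}\label{lem:orbits}
Let $C\le G$, and let $k_i$ be the number of orbits of $A_i$ on the cosets of
$C$. Then
\begin{equation}\label{E:orbits}
  \sum_i(k_i-1)\le2\bigl(|G:C|-1\bigr).
\end{equation}
If $C=N$ is normal, then $k_i=|G:A_iN|$ and \eqref{E:orbits} is equivalent to
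\begin{equation}\label{E:normal}
  \sum_i|A_i\cap N|\le2q+\frac{q^2}{|G:N|}.
\end{equation}
\end{lemma}

\begin{proof}
Write the permutation character as $1+\sum_{\chi\ne1}n_\chi\chi$. Then
$k_i-1=\sum_{\chi\ne1}n_\chi m_i(\chi)$, and \eqref{E:orbits} follows from
Lemma~\ref{lem:chars}. For \eqref{E:normal}, use
$|G:A_iN|=|G:N|\,|A_i\cap N|/q$.
\end{proof}

\begin{corollary}\label{cor:avoid}
Let $N$ be a normal subgroup such that $A_iN\ne G$ for all $i$. Then there is an
$i$ with
\[
  |A_i\cap N|\Bigl(1-\frac1{|G:A_iN|}\Bigr)<2.
\]
If $q$ is odd, then some member meets $N$ trivially.
\end{corollary}

\begin{proof}
The left-hand side equals $|A_i\cap N|-q/|G:N|$. By \eqref{E:normal} the sum of
these $q+2$ numbers is less than $2q$. If $q$ is odd and $A_i\cap N\ne\{1\}$,
then the left-hand side is at least $3\cdot\frac23=2$.
\end{proof}

\section{The structure of soluble groups admitting a 4-gonal partition}\label{S:soluble}

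Throughout this section $G$ is soluble. We first show that a quotient of $G$
which is too large to be an image of a member must involve one chief factor many
times.

\begin{propn}\label{propn:crown}
Let $K$ be a normal subgroup of $G$ such that $|G:K|$ does not divide $q$. Then
there are a prime $p$, a group $\Gamma$, a faithful irreducible
$\F_p\Gamma$-module $V$ and an integer $t\ge0$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item Some quotient $X$ of $G/K$ is an extension of the module $V^{t+1}$ by
  $\Gamma$.
\item $|V|^t|\Gamma|$ divides $q$.
\item Let $E$ be the field $\mathrm{End}_\Gamma(V)$, and let $m$ be the least
  length of an orbit of $\Gamma$ on the nontrivial linear characters of $V$. Then
  $q=u\,|E|^tm$ for an integer $u\le10$. If $q$ is odd, then $u\le3$.
\end{enumerate}
\end{propn}

\begin{proof}
Fix a chief series of $G$ from $G$ down to $K$. As $A_iK\ne G$, the series has a
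unique factor $M/N$ with $A_iM=G$ and $A_iN\ne G$. We say that $A_i$
\emph{stops} at this factor.

Let $V=M/N$ be a factor at which some member $A_i$ stops, let $p$ be its
characteristic, and put $H=G/M$. The subgroup $A_iN\cap M$ is normalised by $A_i$
and by $M$, and it is properly contained in $M$. So it equals $N$. Thus $A_iN/N$
is a complement to $V$, we have $G/N\cong V\rtimes H$, and $h:=q/|H|$ is an
integer. Put $C=C_H(V)$ and $\Gamma=H/C$, and define $E$ and $m$ as in (iii).

We bound the number of members that stop at $V$. The conjugacy classes of
complements to $V$ correspond to the elements of $H^1(H,V)$. If $\Gamma\ne1$,
then a minimal normal subgroup of $\Gamma$ is a $p'$-group fixing no nonzero
vector. Hence $H^1(\Gamma,V)=0$, and restriction embeds $H^1(H,V)$ in
$\Hom_H(C,V)$. Let $D$ be the intersection of the kernels of the maps in
$\Hom_H(C,V)$. Then $C/D\cong V^t$ for some $t\ge0$, so there are at most $|E|^t$
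classes of complements. Moreover (i) holds with $X=(V\rtimes H)/D$, and (ii)
holds because $|H|=|D|\,|V|^t|\Gamma|$.

Consider the complex permutation module on the cosets of one complement. Since
$V$ acts regularly, each linear character of $V$ occurs in it exactly once. The
characters in a $\Gamma$-orbit of length $m$ therefore span a nontrivial
irreducible submodule of dimension $m$. By Frobenius reciprocity, every conjugate
of the complement fixes a nonzero vector of this submodule. By
Lemma~\ref{lem:chars}, at most $2m$ members have their image in a given class of
complements. So at most $2|E|^tm=2q/u$ members stop at $V$, where
\begin{equation}\label{E:u}
  u:=\frac q{|E|^tm}=h\cdot|D|\cdot\Bigl(\frac{|V|}{|E|}\Bigr)^{t}\cdot\frac{|\Gamma|}m
\end{equation}
is an integer multiple of $h$.

Number the factors at which members stop from the bottom upwards, with
parameters $h_1,h_2,\dots$ and $u_1,u_2,\dots$. Each $h_j$ divides $u_j$ and
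properly divides $h_{j+1}$. There are $q+2$ members, so $\sum_j1/u_j>1/2$.

Suppose that every $u_j$ is at least $11$. If there is a fourth factor, then
either $h_4=8$ and $u_4\ge16$, or $h_4\ge12$. In both cases
$\sum_{j\ge4}1/u_j<3/16$. This is a contradiction, as $3/11+3/16<1/2$.

Now suppose that $q$ is odd and every $u_j$ is at least $5$. There is more than
one factor, and $h_{j+1}\ge3h_j$. If $h_2\ge5$, then
$\sum_j1/u_j<\frac15+\frac32\cdot\frac15=\frac12$. If $h_2=3$, then $u_2\ge9$ and
$\sum_j1/u_j<\frac15+\frac19+\frac32\cdot\frac19<\frac12$. This is again a
contradiction, so one of the factors satisfies (iii).
\end{proof}

For the next two lemmas we make the following assumption, which will turn out to
be untenable:
\begin{enumerate}
\item[$(*)$] $q$ is not a prime power, and either $q$ is odd or $q\ge2^{16}$.
\end{enumerate}
Let $\ell$ be a prime dividing $q$. No member is transitive on the $q_\ell^3$
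cosets of a Hall $\ell'$-subgroup, so \eqref{E:orbits} gives $q<2q_\ell^3$. Under
$(*)$ we therefore have
\begin{equation}\label{E:large}
  q_\ell>32\quad\text{for every prime $\ell$ dividing $q$, if $q$ is even.}
\end{equation}

\begin{lemma}\label{lem:frobenius}
Assume $(*)$, and use the notation of Proposition~\ref{propn:crown}. Then
$t\ge1$, $|V|=|E|$, and $\Gamma$ is cyclic of order $m$ dividing $|E|-1$.
Moreover $q_{p'}=u_{p'}m$, where $u_{p'}\le2$ if $p$ is odd and $u_{p'}\le3$ if
$p=2$.
\end{lemma}

\begin{proof}
Suppose first that $t=0$. A Sylow $p$-subgroup of $\Gamma$ fixes a nontrivial
character of $V$, so $|\Gamma|_p\le|\Gamma|/m$. Hence
$q_p\le(q/|\Gamma|)(|\Gamma|/m)=u$. As $p$ divides $|G|=q^3$, it follows from
\eqref{E:large} that $q$ is odd and $p=q_p=u=3$. Then $|V|\le27$, and $m=q/3$ is
greater than $1$, is coprime to $6$, and divides $|\GL(3,3)|$. So $m=13$,
$|V|=27$ and $q=39$.

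In this case $|X|=27\cdot13$, and the kernel $N$ of the map $G\to X$ has order
$169$. The module $V$ is the only chief factor of $G$ of order divisible by $3$,
and $27$ does not divide $|\Aut(N)|$. So $G/C_G(N)$ is a $3'$-group. The preimage
of $V$ is therefore $N\times T$, where $T$ is a normal Sylow $3$-subgroup of $G$.
Every member meets $T$ nontrivially and none maps onto $G/T$, contrary to
Corollary~\ref{cor:avoid}. Thus $t\ge1$.

Suppose next that $|V|\ge|E|^2$. By \eqref{E:u} we have
$|E|^t\le(|V|/|E|)^t\le u$ and $m<|V|\le u^2$. Hence $q<u^4\le10^4$, so $q$ is
odd and $|V|=9$. But a subgroup of odd order of $\GL(2,3)$ is a $3$-group, and so
is reducible. Thus $|V|=|E|$ and $\Gamma\le E^\times$. It follows that
$m=|\Gamma|$ and $q_{p'}=u_{p'}m$.

If $|E|$ divided $u$, then $1<q_{p'}\le(u/|E|)(|E|-1)<u$. This is impossible when
$q$ is odd, and it contradicts \eqref{E:large} when $q$ is even. Therefore
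$|X|_p=|E|^{t+1}>q_p$. Let $N$ be the kernel of $G\to X$. For every $i$, the prime
$p$ divides $|G:A_iN|$, and $u_{p'}$ divides $|A_i\cap N|$ because $|X|_{p'}=m$.
Corollary~\ref{cor:avoid} now gives $u_{p'}(1-1/p)<2$.
\end{proof}

\begin{lemma}\label{lem:sameprime}
Assume $(*)$, and let $\ell$ be a prime dividing $q$. Then
Proposition~\ref{propn:crown} applies to $K=O_{\ell'}(G)$, and the prime $p$ that
it provides is $\ell$.
\end{lemma}

\begin{proof}
The proposition applies because $q_\ell^3$ divides $|G:K|$. Suppose that
$p\ne\ell$. Put $Y=G/K$ and $F=O_\ell(Y)$, and let $|F:\Phi(F)|=\ell^a$. By
Lemma~\ref{lem:groups}(ii), $Y/F$ embeds in $\GL(a,\ell)$. The image of $F$ in
$X$ centralises the self-centralising $p$-subgroup $V^{t+1}$, so it is trivial.
Hence $X$ is a quotient of $Y/F$.

Write $m_\ell=\ell^b$ and $q_\ell=\ell^{b+\varepsilon}$. By
Lemma~\ref{lem:frobenius} we have $\varepsilon\le1$, and $\varepsilon=0$ unless
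$q$ is even and $\ell\le3$. Since $|F|\le q_\ell^3/m_\ell$, we obtain
$a\le2b+3\varepsilon$.

{\sc Case $q$ odd.} Here $|X|_p\ge|E|^2>m^2\ge\ell^a$, contrary to
Lemma~\ref{lem:groups}(iii).

{\sc Case $q$ even.} By \eqref{E:large} we have $b\ge1$. The group $\GL(a,\ell)$
contains an element of order $\ell^b$, so
\[
  \ell^{b-1}<a\le2b+3\varepsilon .
\]
This fails for $\ell=2$ and for $\ell=3$, since \eqref{E:large} gives $b\ge5$ and
$b\ge3$ respectively. If $\ell\ge5$, then it forces $b=1$ and $a=2$. Now $Y/F$ is
a subgroup of $\GL(2,\ell)$ of order divisible by $\ell$, and $O_\ell(Y/F)=1$. So
it contains two Sylow $\ell$-subgroups of $\GL(2,\ell)$. These generate the
insoluble group $\SL(2,\ell)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:primepower}
Suppose that $G$ is soluble, and that $q$ is odd or $q\ge2^{16}$. Then $q$ is a
prime power.
\end{theorem}

\begin{proof}
Assume $(*)$. By Lemmas~\ref{lem:frobenius} and~\ref{lem:sameprime}, for each
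prime $p$ dividing $q$ there is a divisor $e_p>1$ of $q_p$, namely $|E|$, such
that $q_{p'}$ divides $2(e_p-1)$ if $p$ is odd, and divides $3(e_2-1)$ if $p=2$.
If two odd primes $p$ and $\ell$ divide $q$, then $q_\ell<e_p\le q_p$, and
likewise $q_p<q_\ell$. This is absurd, so $q=q_2q_p$ with $q$ even and $p$ odd.

Now $q_2/2$ divides $e_p-1$, and $3(e_2-1)=\gamma e_p$ for a positive integer
$\gamma$. From $q_2/2<e_p<3e_2\le3q_2$ we see that $\gamma\le5$ and that $q_2/4$
divides $e_2$. Reducing modulo $q_2/4$ shows that $q_2/4$ divides $\gamma+3$.
Hence $q_2\le32$, contrary to \eqref{E:large}.
\end{proof}

In particular, Theorem~\ref{thm:even}(i) is proved.

\section{4-gonal partitions of groups of odd order}\label{S:odd}

In this section and the next, when $G$ is a $p$-group we write $\Phi=\Phi(G)$. We
regard $V=G/\Phi$ as a vector space over $\F_p$, and let $W_i$ be the image of
$A_i$. Each $W_i$ is a proper subspace. By Lemma~\ref{lem:chars},
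\begin{equation}\label{E:02}
  \text{a nonzero linear functional on $V$ vanishes on none or two of the $W_i$.}
\end{equation}
In particular, any three members generate $G$.

The first lemma is the form taken in $V$ by Yoshiara's
result~\cite[Lemma 6]{Yoshiara}, which shows that for odd $q$ every conjugacy
class meets a member. We give a direct proof.

\begin{lemma}\label{lem:parity}
Let $G$ be a $p$-group with $p$ odd. Then every nonzero vector of $V$ lies in
$W_i$ for an odd number of indices $i$. Consequently $|V|\le q^2$.
\end{lemma}

\begin{proof}
Fix $v\ne0$ and count the pairs $(f,i)$, where $f$ is a functional with $f(v)=1$
and $f(W_i)=0$. The total is even by \eqref{E:02}. An index $i$ contributes $0$
if $v\in W_i$, and a power of $p$ otherwise. So $v\notin W_i$ for an even number
of indices, while $q+2$ is odd. Thus the $W_i$ cover $V$, and
$|V|\le1+(q+2)(q-1)<pq^2$.
\end{proof}

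It follows that $\Phi\ne\{1\}$. Choose a normal subgroup $M$ of $G$ having index
$p$ in $\Phi$. Then $\Phi/M$ is central in $G/M$. Identifying it with $\F_p$, we
obtain an alternating form on $V$ given by $B(\Phi g,\Phi h)=M[g,h]$. Let
\[
  I=\{i: A_i\cap\Phi=\{1\}\}.
\]
If $i\in I$, then $A_i$ is elementary abelian, so $W_i$ is totally isotropic of
order $q$.

\begin{lemma}\label{lem:nondeg}
Let $G$ be a $p$-group with $p$ odd. Then $|V|=q^2$ and $B$ is nondegenerate.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:avoid} the set $I$ is nonempty, so $|V|\ge3q$. Applying
\eqref{E:normal} to $\Phi$ gives $|I|+3(q+2-|I|)\le2q+q/3$, that is,
\[
  |I|\ge q/3+3.
\]
Hence $G$ is generated by elements of order $p$. As $G/M$ is not elementary
abelian, it is nonabelian, and $B\ne0$.

Let $N/\Phi$ be the radical of $B$, so that $|G:N|=d^2$ with $d\ge p$. For
$i\in I$ the image of $A_i$ in $G/N$ is totally isotropic, and so has order at
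most $d$. By \eqref{E:orbits} we have $|I|(d-1)\le2(d^2-1)$. Thus
$q/3+3\le2d+2$, and $q<6d$.

Suppose that $d<q$. Then $q/d=p$, and so $(q/d)^2\le q$. Every member meets $N$
nontrivially: for $i\in I$ because its image has order at most $d$, and for
$i\notin I$ because $\Phi\le N$. Now \eqref{E:normal} gives
\[
  3(q+2)\le2q+(q/d)^2\le3q,
\]
a contradiction. So $d\ge q$, and the result follows from
Lemma~\ref{lem:parity}.
\end{proof}

\begin{propn}\label{propn:normal}
Let $G$ be a $p$-group with $p$ odd. Then $\Phi$ is a member of the partition.
\end{propn}

\begin{proof}
If two indices lay outside $I$, then the $W_i$ would contain at most
$q(q-1)+2(q/3-1)<q^2-1$ nonzero vectors. This contradicts
Lemmas~\ref{lem:parity} and~\ref{lem:nondeg}. So we may suppose that
$1,\dots,q+1\in I$. By Lemma~\ref{lem:nondeg} we then have $W_i=W_i^\perp$ for
all $i>0$.

Let $v$ be a nonzero vector. It lies in $W_i$ for an odd number of indices. By
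\eqref{E:02} applied to $B(v,\cdot\,)$, it lies in $W_i^\perp$ for an even number
of indices. The two conditions agree for $i>0$, so $v\in W_0\cup W_0^\perp$. A
vector space is not the union of two proper subspaces, and hence $W_0^\perp=V$.
Therefore $W_0=\{0\}$ and $A_0\le\Phi$. Both groups have order $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The group $G$ is soluble by Lemma~\ref{lem:groups}(i), so it is a $p$-group by
Theorem~\ref{thm:primepower}. By Proposition~\ref{propn:normal} the partition has
a normal member, and Theorem~\ref{thm:known}(i) applies.
\end{proof}

De Winter and K.~Thas~\cite{DT} characterised the quadrangles with an abelian
point-regular group. Nonabelian point-regular groups are very varied, even for
$\AS(q)$; see~\cite{BG,FL}. Theorem~\ref{thm:odd} singles out both $\AS(q)$ and
the Heisenberg group by the action on lines.

\begin{corollary}\label{cor:geometry}
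Let a group $G$ of odd order act regularly on the points of a thick generalised
quadrangle $\mathcal Q$ of order $(s,t)$, with the stabiliser of each line
transitive on that line. Suppose that $t=s+2$ or that $G$ is nilpotent. Then
$q=s+1$ is a prime power, $\mathcal Q\cong\AS(q)$, and $G$ is the Heisenberg
group over $\F_q$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:odd} it is enough to show that $t=s+2$ when $G$ is nilpotent.
Consider the stabilisers of the lines through a point. The proof of
\eqref{E:pack} uses only (P2), so we may apply it to the Sylow $p$-subgroup of
$G$ for each prime $p$ dividing $q$. This gives $(st+1)_p\ge1+t(q_p-1)$. If $q$
had two or more prime divisors, then, as $t>1$,
\[
  st+1\ge\prod_{p\mid q}\bigl(1+t(q_p-1)\bigr)>1+t(q-1)=st+1 .
\]
So $q$ is a power of a prime $p$. The stabilisers generate $G$, so $G$ is a
$p$-group. Now $st+1$ is a power of $p$ congruent to $1$ modulo $q-1$, and is
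therefore a power of $q$. Higman's inequality $t\le s^2$ \cite[1.2.3]{PT} gives
$q<st+1<q^3$. Thus $st+1=q^2$ and $t=s+2$.
\end{proof}

\begin{corollary}
Let $q$ be odd. A line-transitive group of automorphisms of a generalised
quadrangle of order $(q-1,q+1)$ has no point-regular normal subgroup.
\end{corollary}

\begin{proof}
Let $G$ be such a normal subgroup. Its line stabilisers have a common order $b$
dividing $q$, and each of its orbits on lines contains $q/b$ of the lines through
a given point. So $q/b$ divides $q+2$, which forces $b=q$. The stabilisers in $G$
of the lines through a point thus form a 4-gonal partition. The stabiliser of the
point in the larger group permutes the members transitively by conjugation.
However, the symplectic partition has exactly one normal member.
\end{proof}

\section{4-gonal partitions of 2-groups}\label{S:even}

We begin with the example. The quadrangle behind it is the known one of order
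$(3,5)$, whose point-regular groups are studied in~\cite{BG}, so no new
quadrangle is claimed.

\begin{proof}[Proof of Theorem~\ref{thm:64}]
Write $\F_4=\{0,1,\omega,\omega^2\}$, and let $A_0,\dots,A_5$ be the subspaces of
$\F_4^3$ spanned by
\[
  (1,\omega,\omega^2),\quad(1,\omega^2,\omega),\quad(1,0,0),\quad(0,1,0),\quad
  (0,0,1),\quad(1,1,1).
\]
Any three of these vectors are independent, as they form a hyperoval of
$\PG(2,4)$. Let $\sigma$ square each coordinate, and let $\tau(v)\in\F_2$ be the
trace of $v_1+v_2+v_3$. Since $\tau$ is additive and $\sigma$-invariant, the rule
\[
  v*w=\sigma^{\tau(w)}(v)+w
\]
makes $\F_4^3$ into a group $G$. The spaces $A_0$ and $A_1$ lie in $T=\ker\tau$
and are interchanged by $\sigma$, while $A_2,\dots,A_5$ are $\sigma$-invariant.
So all six are subgroups of $G$.

Suppose that $v*w=x$ with $v\in A_i$, $w\in A_j$, $x\in A_k$ and $i,j,k$
distinct. If $\tau(w)=0$ or $i\ge2$, then $x\in A_i+A_j$, and so $x=0$. Otherwise
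$w\ne0$, $j\ge2$ and $w=\sigma(v)+x\in A_{1-i}+A_k$, which is impossible. Thus
(P2) holds.

An element $a\notin T$ acts on $T$ by conjugation as $\sigma$, so $A_0$ and $A_1$
are conjugate. Each of $A_2,\dots,A_5$ contains such an element $a$. The
commutator of $(1,\omega,\omega^2)$ with $a$ is $(0,1,1)$, which lies in no
member. Hence no member is normal.
\end{proof}

For the rest of the section, $q=2^n\ge64$ and $\Phi\ne\{1\}$. Let $M$ be any
normal subgroup of $G$ of index $2$ in $\Phi$. As in~\cite[\S5]{BGS}, squaring
modulo $M$ defines a nonzero quadratic form $Q$ on $V$. Let $N/\Phi$ be its
singular radical, that is, the set of zeros of $Q$ in the radical of the polar
form. We also regard $Q$ as a form on $U=G/N$ and as a function on $G$. The polar
form on $U$ is nondegenerate if $\dim U$ is even, and has a $1$-dimensional
radical if $\dim U$ is odd. We will use the fact that a nonzero quadratic form
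over $\F_2$ takes each value on at least a quarter of the vectors.

Let $L_i$ be the image of $A_i$ in $U$, and put $h_i=|A_i\cap N|=q/|L_i|$. Call
$A_i$ \emph{singular} for $M$ if $Q(L_i)=0$. This holds whenever
$A_i\cap\Phi\le M$, and in particular whenever $h_i=1$.

\begin{lemma}\label{lem:largeU}
If $|U|\ge q^2$, then $|U|=q^2$ and $Q$ has plus type.
\end{lemma}

\begin{proof}
Here $|N|\le q$. By \eqref{E:pack}, at most $|N|/2$ members meet $N$
nontrivially. The others are singular with $|L_i|=q$. If $|U|=q^2$, this shows
that $Q$ has plus type. Suppose then that $|U|>q^2$.

{\sc Case $\dim U$ even.} Now $|N|\le q/4$. So the members contain at most
$(q/8)(3q/4)$ elements $b$ with $Q(b)=1$. Let $h_i=1$. The preimage of
$L_i^\perp$ in $G$ consists of $q$ right cosets of $A_i$, and $Q$ is constant on
each of them. As $L_i^\perp/L_i$ is nonzero and nondegenerate, $Q$ equals $1$ on
at least $q/4$ of these cosets. By Lemma~\ref{lem:cosets}, each such coset
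contains an element $b$ of another member. By \eqref{E:02}, a given $b$ with
$Q(b)=1$ is perpendicular to at most two of the $L_i$. Therefore
$(7q/8)(q/4)\le2(q/8)(3q/4)$, which is false.

{\sc Case $\dim U$ odd.} Let $R/N$ be the radical of the polar form. Suppose that
some $x\in R\setminus N$ lies in no member. By Lemma~\ref{lem:cosets}, for each
$i$ we can write $x=ab$ with $a\in A_i$, $b\in A_j$ and $j\ne i$. The map
$i\mapsto j$ is injective, by the same lemma applied to $x^{-1}$. Since
$Q(a)=1+Q(b)$, at least half of the members are not singular. This is impossible,
as $|N|/2<(q+2)/2$.

So $R\setminus N$ is covered by the members. If $A_j$ meets $R\setminus N$, then
$|A_j\cap R|\ge4$ and half of $A_j\cap R$ lies outside $N$. The orders
$|A_j\cap R|$ of these members therefore add up to $|R|$. By \eqref{E:pack} there
is only one such member. It contains $R$ and hence $\Phi$, so it is normal. This
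contradicts Theorem~\ref{thm:known}(ii).
\end{proof}

\begin{lemma}\label{lem:smallU}
Suppose that $|U|<q^2$, and let $\nu$ be the number of members that are singular
for $M$. Then one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item $\nu\le(q+10)/3$, and $|A_i\cap\Phi|\le2$ for all $i$;
\item $\nu\le q/8+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|U|=d^2$ or $2d^2$, so that $d\le q/2$. A singular member has $|L_i|\le d$
and hence $h_i\ge q/d$. Thus $h_i\ge2$ for every member, and \eqref{E:normal}
becomes
\begin{equation}\label{E:excess}
  \sum_i(h_i-2)\le q^2/|U|-4 .
\end{equation}

{\sc Case $d=q/2$.} By \eqref{E:excess} we have $|U|=d^2$, every $h_i$ equals
$2$, and equality holds in Lemma~\ref{lem:orbits}. So every nonzero functional on
$U$ vanishes on exactly two of the $L_i$. Let $v\ne0$. There are then $d^2$ pairs
$(f,i)$ with $f(v)=1$ and $f(L_i)=0$, and each $i$ with $v\notin L_i$ contributes
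$d/2$ of them. Hence $v$ lies in exactly $q+2-2d=2$ of the $L_i$. There are at
least $d(d-1)/2$ vectors with $Q(v)=1$, and each $L_i$ contains at most $3d/4$.
So at least $4(d-1)/3$ members are not singular, and (a) holds.

{\sc Case $d\le q/4$.} By \eqref{E:excess} we have $\nu(q/d-2)\le(q/d)^2-4$, so
$\nu\le q/d+2$. By \eqref{E:orbits} we have $\nu(|U|/d-1)\le2(|U|-1)$, so
$\nu\le2d+2$. The first bound gives (b) when $d\ge8$, and the second gives (b)
when $d\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}{\rm (ii)}]
Suppose that $|U|\ge q^2$ for some $M$. The group $N/M$ is elementary abelian and
central in $G/M$. By Lemma~\ref{lem:largeU}, factoring out a complement to
$\Phi/M$ in $N/M$ gives $2_+^{1+2n}$. We therefore assume that
Lemma~\ref{lem:smallU} applies to every $M$, and seek a contradiction.

Let $J=\{i:|A_i\cap\Phi|\le2\}$ and $\theta=q/|V|$. As $W_i\ne V$, we have
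$|A_i\cap\Phi|\ge2\theta$ for all $i$, while
$\sum_i|A_i\cap\Phi|\le2q+q\theta$ by \eqref{E:normal}. Hence $\theta\le1$. If
$\theta=1$, then $2|J|+4(q+2-|J|)\le3q$. If $\theta\le\frac12$, then
$|J|+4(q+2-|J|)\le5q/2$. In either case $|J|>q/2+2$.

For $i\in J$ write $A_i\cap\Phi=\langle y_i\rangle$, so that $y_i^2=1$ and $y_i$
is central in $A_i$. Put $\Psi=[\Phi,G]\Phi^2$ and $Z=\Phi/\Psi$, and let $z_i$
be the image of $y_i$ in $Z$. The subgroups $M$ correspond to the hyperplanes of
$Z$, and $A_i$ is singular for every hyperplane containing $z_i$.

If Lemma~\ref{lem:smallU}(b) holds for every $M$, then $|Z|=2$. For otherwise
three hyperplanes would cover $Z$, giving $|J|\le3(q/8+2)\le q/2+2$. If (a) holds
for some $M$, then $|J|=q+2$ and $\nu\le(q+10)/3$ for every $M$. In this case
$|Z|\le4$. For otherwise there would be seven hyperplanes covering each element
of $Z$ at least three times, giving $3(q+2)\le7(q+10)/3$ and $q\le26$.

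In both cases each hyperplane omits $z_i$ for more than four indices $i\in J$,
and it omits at most two elements of $Z$. So $Z$ is spanned by the elements that
equal $z_i$ for at least three indices.

Suppose that $\Psi\ne\{1\}$, and choose a normal subgroup $K$ of $G$ of index $2$
in $\Psi$. If $z_i=z_j=z_k$ with $i,j,k$ distinct, then $y_i$, $y_j$ and $y_k$
differ by central elements of $G/K$. So modulo $K$ the element $y_i$ commutes
with $A_i$, $A_j$ and $A_k$, and these generate $G$. Thus $\Phi/K$ is generated
by central involutions of $G/K$, and $\Psi\le K$, which is absurd. Hence
$\Psi=\{1\}$ and $|\Phi|\le4$. But more than four of the $y_i$ are nontrivial,
and these are distinct. This contradiction completes the proof.
\end{proof}

Three situations remain open for even $q$: insoluble groups, small values of $q$,
and $2$-groups with a quotient $2_+^{1+2n}$. The simplest groups of the last kind
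are $2_+^{1+2n}\times C_2^{\,n-1}$, and we have been unable to exclude them. We
know of no 4-gonal partition without a normal member for $q>4$, and it would be
interesting to decide whether one exists.

\end{document}
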